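\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Differentiability of the van der Waals interaction]{A short proof of the differentiability of the van der Waals interaction between two atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anapolitanos, Lewin and Roth showed that the van der Waals--London law for two spinless atoms with non-degenerate ground states can be differentiated twice. With spin, they obtained the law and the strict monotonicity of the interaction energy at large distances, provided one atom has an irreducible ground state eigenspace. We give a short, self-contained proof of both results. By a dilation, the lowest energies of the molecule are the eigenvalues of a matrix which is holomorphic and bounded on a disc of radius proportional to the distance. Its derivatives are therefore controlled by its values on the real axis. In the non-degenerate case this gives the derivatives of all orders.
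\end{abstract}

\maketitle

\section{Introduction and main result}

The charge fluctuations of two neutral atoms at a large distance $r$ are correlated, and this lowers their energy by an amount of order $r^{-6}$. The resulting van der Waals force is a derivative of the energy, so it cannot be read off from an asymptotic formula for the energy without a further argument. Such an argument was given by Anapolitanos, Lewin and Roth~\cite{ALR}. The purpose of this paper is to prove their two theorems in a simpler way.

The model is that of~\cite{ALR}. Two nuclei of integer charges $N_1,N_2\geq1$ are fixed at $0$ and $re_1$, where $e_1=(1,0,0)$. There are $N=N_1+N_2$ electrons, each with $q\geq 1$ spin states. With $\gH_n=\bigwedge^nL^2(\R^3,\C^q)$, the Hamiltonian is the operator $H(r)=-\Delta+U_r$ on $\gH_N$, where
\begin{equation*}
U_r(x)=-\sum_{i=1}^N\left(\frac{N_1}{|x_i|}+\frac{N_2}{|x_i-re_1|}\right)+\sum_{i<j}\frac1{|x_i-x_j|}+\frac{N_1N_2}{r}.
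\end{equation*}
For $k=1,2$, the ion of total charge $m$ built on the $k$th nucleus is described by
\begin{equation*}
H_{k,m}=\sum_{i=1}^{N_k-m}\left(-\Delta_{z_i}-\frac{N_k}{|z_i|}\right)+\sum_{i<j}\frac1{|z_i-z_j|}\qquad\text{on }\gH_{N_k-m}.
\end{equation*}
These operators are self-adjoint on the antisymmetric functions of the Sobolev space $H^2$. Let $E_{k,m}=\inf\spec H_{k,m}$, which is $0$ if there is no electron, and write $H_k=H_{k,0}$ and $E_k=E_{k,0}$. As in~\cite{ALR}, we assume that two neutral atoms have less energy than any pair of ions:
\begin{equation}\label{eq:neutral}
E_1+E_2<E_{1,m}+E_{2,-m}\qquad\text{for }-N_2\leq m\leq N_1,\ m\neq0.
\end{equation}
The interaction energy is then
\begin{equation*}
\boxed{W(r)=\inf\spec A_r,\qquad A_r=H(r)-E_1-E_2.}
\end{equation*}

We use two classical facts about a single neutral atom. By the HVZ and Zhislin theorems, $E_k$ is an isolated eigenvalue of $H_k$ with a finite-dimensional eigenspace $G_k$~\cite{Zh,HS}. Moreover, there is $c>0$ such that $e^{c|z|}\phi$ and $e^{c|z|}\nabla\phi$ are square integrable for all $\phi\in G_k$~\cite{CT,HS}. Thus
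\begin{equation*}
h=H_1\otimes1+1\otimes H_2-E_1-E_2\qquad\text{on }\gH_{N_1}\otimes\gH_{N_2}
\end{equation*}
is non-negative, with a spectral gap above its kernel $G=G_1\otimes G_2$. Let $d=\dim G$, let $P$ be the orthogonal projection onto $G$, and let $R$ be the inverse of $h$ on $G^\perp$, extended by $0$ on $G$. It is bounded from $L^2$ to $H^2$. The dipole--dipole potential and the van der Waals constant are
\begin{equation*}
f(z)=\sum_{i\leq N_1<j}\big(z_i\cdot z_j-3(z_i\cdot e_1)(z_j\cdot e_1)\big),\qquad
\boxed{\sigma=\max_{\phi\in G,\ \|\phi\|=1}\langle f\phi,Rf\phi\rangle.}
\end{equation*}

The law $W(r)\sim-\sigma r^{-6}$ goes back to London~\cite{Lo}. Morgan and Simon~\cite{MoS} established an asymptotic series in $1/r$ under non-degeneracy assumptions, and Lieb and Thirring~\cite{LT} proved a universal upper bound $-c\,r^{-6}$. Anapolitanos and Sigal~\cite{AS} obtained the law for atoms whose ground states are unique up to spin; see also~\cite{A}. Barbaroux, Hartig, Hundertmark and Vugalter~\cite{BHHV} found the next terms by a variational method. We express uniqueness up to spin as follows.

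\begin{definition}[Irreducibility]\label{def:irr}
The space $G_k$ is \emph{irreducible} if some family of operators, acting on the spin variables only, leaves $G_k$ invariant and has no common invariant subspace in $G_k$ besides $\{0\}$ and $G_k$.
\end{definition}

In~\cite{ALR} the family consists of the permutations of the spins and their cyclic shift, so the hypothesis made there implies ours. A one-dimensional $G_k$ is always irreducible. If $G_1$ or $G_2$ is irreducible, we will see that $fG\perp G$, so that $\sigma$ is the same constant as in~\cite{ALR}.

The two theorems below are the main results of~\cite{ALR}, where the first is stated for $q=1$ and for derivatives of order at most two.

\begin{theorem}[Non-degenerate case]\label{thm:one}
Assume \eqref{eq:neutral} and $\dim G_1=\dim G_2=1$. Then $W$ is real-analytic for large $r$ and, for every integer $n\geq0$,
\begin{equation}\label{eq:all}
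\frac{d^n}{dr^n}\left(W(r)+\frac{\sigma}{r^6}\right)=O\left(\frac1{r^{7+n}}\right).
\end{equation}
In particular, for some $D_1,D_2>0$ and all $r\geq D_1$,
\begin{equation*}
\left|W(r)+\frac{\sigma}{r^6}\right|\leq\frac{D_2}{r^7},\qquad
\left|W'(r)-\frac{6\sigma}{r^7}\right|\leq\frac{D_2}{r^8},\qquad
\left|W''(r)+\frac{42\sigma}{r^8}\right|\leq\frac{D_2}{r^9}.
\end{equation*}
\end{theorem}

\begin{theorem}[Case of one irreducible atom]\label{thm:two}
Assume \eqref{eq:neutral} and that $G_1$ or $G_2$ is irreducible. Then $\sigma>0$,
\begin{equation}\label{eq:law}
W(r)=-\frac{\sigma}{r^6}+O\left(\frac1{r^7}\right),
\end{equation}
and $W$ is strictly increasing on some half-line $[D_1,\infty)$.
\end{theorem}

The proof in~\cite{ALR}, which is the only one we know of, differentiates the Feshbach map in $r$. This requires estimates on the derivatives of trial states, projections and resolvents, and a separate treatment of $\partial_r^2U_r$, which is not locally integrable. For two hydrogen atoms, Canc\`es, Coyaud and Scott~\cite{CCS} later expanded the first derivative to all orders, using the Hellmann--Feynman formula and an expansion of the ground state.

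Here trial states are used only at a fixed distance. The dependence on the distance is handled by a dilation, which turns $H((1+t)r)$ into
\begin{equation*}
-(1+t)^{-2}\Delta+(1+t)^{-1}U_r.
\end{equation*}
The singularities no longer move, and the perturbation is small relative to $H(r)$ for small complex $t$, \emph{uniformly in $r$}. If $d=1$, the function $t\mapsto W((1+t)r)$ is therefore holomorphic and uniformly bounded on a fixed disc. For such functions, smallness on the real axis passes to all derivatives with an arbitrarily small loss in the exponent. So Theorem~\ref{thm:one} follows from \eqref{eq:law} with any exponent larger than $7$ in the remainder, and the usual trial state gives $15/2$.

\begin{remark}\rm
It is pointed out in~\cite{ALR}, with the example $e^{-ar}\sin(e^{ar})$, that real analyticity does not allow one to differentiate an asymptotic expansion. The uniform bound on complex discs is what excludes such examples.
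\end{remark}

\begin{remark}[Origin of the tools]\rm
The ingredients are known, and our contribution is to combine the dilation with interpolation. The localization in Lemma~\ref{lem:count} is of the kind used in~\cite{MoS,AS}. The trial state and the use of Newton's theorem in Lemma~\ref{lem:low} follow~\cite{A,ALR}. The cut-off radius $r^{3/4}$ and the absence of an $r^{-7}$ term appear in~\cite{BHHV}. Scaling out the distance is an old device for diatomic molecules~\cite{PW,AvS,NT}. The reduction to a matrix in Lemma~\ref{lem:matrix} is standard in perturbation theory~\cite{dC,K}, and Lemma~\ref{lem:interp} is an inequality of Landau--Kolmogorov type. Proving monotonicity by using a minimizer as a test vector at nearby distances is an idea of~\cite{AL,ALR}. All four lemmas are proved in full below.
\end{remark}

\subsection*{Notation}
The distance $r$ is always taken large enough. The constants $C$, and those implied by $O(\cdot)$, depend neither on $r$ nor on the unit vector $\phi\in G$ that appears in the proofs. For wave functions, $O(\cdot)$ refers to the $L^2$ norm. The unitary operator $\tau_r$ translates the last $N_2$ electrons by $re_1$.

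\section{The effective matrix}

In this section we assume \eqref{eq:neutral} and that $G_1$ or $G_2$ is irreducible. We will twice use the localization identity
\begin{equation}\label{eq:IMS}
\langle Jv,KJv\rangle=\Re\langle J^2v,Kv\rangle+\|v\nabla J\|^2,
\end{equation}
which is an integration by parts. Here $K$ is $-\Delta$ plus a real potential, $v\in H^2$, and $J$ is real, smooth and bounded together with its derivatives.

\subsection{Counting the low eigenvalues}
Fix $\gamma>0$ such that $h\geq3\gamma(1-P)$ and such that the two sides of \eqref{eq:neutral} differ by at least $3\gamma$ for all $m\neq0$.

\begin{lemma}\label{lem:count}
The spectral projection $\Pi=\1_{(-\infty,2\gamma)}(A_r)$ has rank at most $d$.
\end{lemma}

\begin{proof}
Take smooth real functions $\eta_1,\eta_2$ on $\R$ with $\eta_1^2+\eta_2^2=1$, such that $\eta_1=1$ on $(-\infty,1/3]$ and $\eta_2=1$ on $[2/3,\infty)$. For $X\subset\{1,\dots,N\}$ put
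\begin{equation*}
J_X(x)=\prod_{i\in X}\eta_1\left(\frac{x_i\cdot e_1}{r}\right)\prod_{j\notin X}\eta_2\left(\frac{x_j\cdot e_1}{r}\right).
\end{equation*}
Then $\sum_XJ_X^2=1$ and $|\nabla J_X|\leq C/r$. Let $H_X$ be the Hamiltonian of two non-interacting ions, the electrons in $X$ being assigned to the nucleus at $0$ and the others to the nucleus at $re_1$. On the support of $J_X$, each electron is at distance at least $r/3$ from the nucleus to which it is not assigned, so the potential $H(r)-H_X$ is at least $-C/r$ there. Summing \eqref{eq:IMS} over $X$ gives, for $\Psi$ in the domain of $A_r$,
\begin{equation*}
\langle\Psi,A_r\Psi\rangle\geq\sum_X\langle J_X\Psi,(H_X-E_1-E_2)J_X\Psi\rangle-\frac Cr\|\Psi\|^2.
\end{equation*}
The function $J_X\Psi$ is antisymmetric within $X$ and within its complement. Hence each term with $|X|\neq N_1$ is at least $3\gamma\|J_X\Psi\|^2$. The same bound holds for $X_0=\{1,\dots,N_1\}$ if we impose the $d$ linear conditions $J_{X_0}\Psi\perp\tau_rG$. It then holds for all $X$ with $|X|=N_1$, by the antisymmetry of $\Psi$. Thus $\langle\Psi,A_r\Psi\rangle\geq2\gamma\|\Psi\|^2$ on a subspace of codimension at most $d$ of the domain, and this subspace meets $\Ran\Pi$ only in $0$.
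\end{proof}

\subsection{Estimate of the low eigenvalues}

\begin{lemma}\label{lem:low}
The spectrum of $A_r$ below $2\gamma$ consists of exactly $d$ eigenvalues, counted with multiplicity, and they are all $O(r^{-6})$. Moreover $\sigma>0$ and \eqref{eq:law} holds. If $d=1$, the remainder in \eqref{eq:law} is $O(r^{-15/2})$.
\end{lemma}

\begin{proof}
\emph{Step 1. The interaction.} As differential operators, $\tau_r^*A_r\tau_r=h+I$, where
\begin{equation*}
I(z)=\sum_{i\leq N_1<j}\left(\frac1r-\frac1{|re_1-z_i|}-\frac1{|re_1+z_j|}+\frac1{|re_1+z_j-z_i|}\right).
\end{equation*}
On the ball $|z|\leq r/4$ of $\R^{3N}$, Taylor's formula gives
\begin{equation*}
I=r^{-3}f+r^{-4}g+O(r^{-5}|z|^4),
\end{equation*}
with $g$ a homogeneous cubic polynomial. Let $L=r^{3/4}$ and $V=I\,\1_{\{|z|\leq L\}}$. Since the unit vectors $\phi\in G$ decay exponentially, we have
\begin{equation}\label{eq:V}
\|V\|_\infty=O(r^{-3/2}),\qquad V\phi=r^{-3}f\phi+r^{-4}g\phi+O(r^{-5}).
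\end{equation}

Suppose that $G_2$ is irreducible; the other case is symmetric. A simultaneous rotation of $z_{N_1+1},\dots,z_N$ preserves $G_2$ and commutes with all operators on the spins. By Schur's lemma it acts on $G_2$, hence on $G$, as a phase. So $|\phi|^2$ is invariant under these rotations. On the other hand, Newton's theorem says that the average of $|a+y|^{-1}$ over the rotations of $y$ is $|a|^{-1}$ when $|y|<|a|$. The average of $V$ over these rotations is thus zero. Therefore $\langle\phi,V\phi\rangle=0$ for all $\phi\in G$, that is,
\begin{equation}\label{eq:PVP}
PVP=0.
\end{equation}
Multiplying by $r^3$ and letting $r\to\infty$ gives $PfP=0$. Hence $f\phi$ lies in $G^\perp$. It is not zero, as $f\neq0$ almost everywhere, and so $\sigma>0$.

\smallskip
\emph{Step 2. Trial states.} Let $\chi(z)=\chi_1(|z|/L)$, where $\chi_1$ is a fixed smooth real function, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put
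\begin{equation*}
w=RV\phi,\qquad v=\phi-w,\qquad u=\chi v.
\end{equation*}
By \eqref{eq:V} we have $\|w\|_{H^2}=O(r^{-3})$. Since $\phi$ is exponentially small in $H^1(\{|z|>L/2\})$, the norm of $v$ in this space is $O(r^{-3})$, and $\|u\|=1+O(r^{-3})$. By \eqref{eq:PVP} we have $hw=V\phi$, whence $(h+V)v=-Vw$. As $I\chi=V\chi$, it follows that
\begin{equation}\label{eq:res}
(h+I)u=-\chi Vw-2\nabla\chi\cdot\nabla v-(\Delta\chi)v=O(r^{-15/4}),
\end{equation}
and, by \eqref{eq:IMS},
\begin{equation}\label{eq:en}
\begin{aligned}
\langle u,(h+I)u\rangle&=-\Re\langle\chi^2(\phi-w),Vw\rangle+\|v\nabla\chi\|^2\\
&=-\langle V\phi,RV\phi\rangle+O(r^{-15/2}).
\end{aligned}
\end{equation}
Indeed, the errors are of order $r^{-3}(\|V\|_\infty+L^{-1})$ in \eqref{eq:res} and $r^{-6}(\|V\|_\infty+L^{-2})$ in \eqref{eq:en}.

Up to a constant, the antisymmetrization of $\tau_ru$ is a signed sum of $\binom N{N_1}$ permuted copies of $\tau_ru$, whose supports are disjoint because $L<r/2$. Let $\Psi_\phi\in\gH_N$ be this sum divided by $\binom N{N_1}^{1/2}$. The construction is linear in $\phi$. Since $A_r$ is local and commutes with permutations,
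\begin{equation*}
\|\Psi_\phi\|=\|u\|,\qquad\|A_r\Psi_\phi\|=\|(h+I)u\|,\qquad\langle\Psi_\phi,A_r\Psi_\phi\rangle=\langle u,(h+I)u\rangle.
\end{equation*}

\smallskip
\emph{Step 3. Projection on the low spectrum.} The spectral theorem gives
\begin{equation*}
1-\Pi\leq(2\gamma)^{-2}A_r^2,\qquad0\leq A_r(1-\Pi)\leq(2\gamma)^{-1}A_r^2.
\end{equation*}
By \eqref{eq:res}, replacing $\Psi_\phi$ with $\Pi\Psi_\phi$ therefore changes its squared norm and its energy by $O(r^{-15/2})$. In particular the linear map $\phi\mapsto\Pi\Psi_\phi$ is injective on $G$. By Lemma~\ref{lem:count} it is onto $\Ran\Pi$, which thus has dimension $d$. From \eqref{eq:en} and \eqref{eq:V} we get
\begin{equation}\label{eq:ray}
\frac{\langle\Pi\Psi_\phi,A_r\Pi\Psi_\phi\rangle}{\|\Pi\Psi_\phi\|^2}
=-\frac{\langle f\phi,Rf\phi\rangle}{r^6}-\frac{2\Re\langle g\phi,Rf\phi\rangle}{r^7}+O(r^{-15/2}).
\end{equation}
So the $d$ eigenvalues are $O(r^{-6})$, and minimizing over $\phi$ yields \eqref{eq:law}.

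Finally, the reflection $z\mapsto-z$ commutes with $h$ and $R$. If $d=1$, then $\phi$ is even or odd. As $f$ is even and $g$ is odd, $g\phi$ and $Rf\phi$ have opposite parities, and the $r^{-7}$ term in \eqref{eq:ray} vanishes.
\end{proof}

\subsection{Definition of the effective matrix}

\begin{lemma}\label{lem:matrix}
There are $\delta\in(0,1/4)$ and $C>0$ with the following property. For every large $r$, there is a holomorphic $d\times d$ matrix function $M_r$ on the disc $\{|t|<2\delta\}$ such that $\|M_r(t)\|\leq C$ and such that, for real $t$, the matrix $M_r(t)$ is Hermitian and its eigenvalues are the $d$ lowest eigenvalues of $A_{(1+t)r}$.
\end{lemma}

\begin{proof}
For complex $t$ with $|t|<1/2$, define on the domain of $A_r$
\begin{equation*}
A(t)=-(1+t)^{-2}\Delta+(1+t)^{-1}U_r-E_1-E_2.
\end{equation*}
For real $t$ this operator is unitarily equivalent to $A_{(1+t)r}$, because $U_{\lambda r}(\lambda x)=\lambda^{-1}U_r(x)$ for $\lambda>0$.

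Hardy's inequality does not depend on the position of the singularity. It gives $\|U_r\Psi\|\leq C\|\Psi\|_{H^1}\leq\frac12\|\Delta\Psi\|+C'\|\Psi\|$ uniformly in $r\geq1$, and hence
\begin{equation*}
\|\Delta\Psi\|+\|U_r\Psi\|\leq C\big(\|A_r\Psi\|+\|\Psi\|\big).
\end{equation*}
By Lemma~\ref{lem:low}, the circle $|\zeta|=\gamma$ is at distance at least $\gamma/2$ from the spectrum of $A_r$. On this circle we therefore have
\begin{equation*}
\big\|(A(t)-A_r)(\zeta-A_r)^{-1}\big\|\leq C|t|.
\end{equation*}
For $|t|<2\delta$, with $\delta$ small and independent of $r$, the Neumann series now shows that
\begin{equation*}
\Pi(t)=\frac1{2\pi i}\oint_{|\zeta|=\gamma}(\zeta-A(t))^{-1}d\zeta,\qquad
B(t)=\frac1{2\pi i}\oint_{|\zeta|=\gamma}\zeta\,(\zeta-A(t))^{-1}d\zeta
\end{equation*}
are holomorphic and uniformly bounded, with $\|\Pi(t)-\Pi\|\leq1/2$. Let $\iota:\C^d\to\gH_N$ be an isometry with range $\Ran\Pi$. The matrix $S(t)=\iota^*\Pi(t)\iota$ satisfies $\|S(t)-1\|\leq1/2$, so the binomial series defines a bounded holomorphic function $S(t)^{-1/2}$. We set
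\begin{equation*}
M_r(t)=S(t)^{-1/2}\,\iota^*B(t)\iota\,S(t)^{-1/2}.
\end{equation*}

Let $t$ be real. By Lemma~\ref{lem:low} at the distance $(1+t)r$, the operator $\Pi(t)$ is the spectral projection of $A(t)$ for its $d$ lowest eigenvalues, and $B(t)=A(t)\Pi(t)$. Then $Y=\Pi(t)\iota S(t)^{-1/2}$ is an isometry of $\C^d$ onto $\Ran\Pi(t)$, and $M_r(t)=Y^*A(t)Y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:one}}

\subsection{From values to derivatives}

\begin{lemma}\label{lem:interp}
Let $F_r$ be holomorphic $d\times d$ matrix functions on $\{|t|<2\delta\}$, bounded uniformly in $r$. Suppose that $F_r=O(r^{-a})$ uniformly on $(-2\delta,2\delta)$, where $a>0$. Then $F_r^{(n)}=O(r^{-b})$ uniformly on $[-\delta,\delta]$, for every $n\geq0$ and every $b<a$.
\end{lemma}

\begin{proof}
Fix an integer $\ell>n$ and put $\rho=r^{-a/\ell}$. For $t\in[-\delta,\delta]$ and $s\in[-1,1]$, Cauchy's estimates give
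\begin{equation*}
\sum_{j<\ell}\frac{\rho^jF_r^{(j)}(t)}{j!}\,s^j=F_r(t+\rho s)+O(\rho^\ell)=O(r^{-a}).
\end{equation*}
All norms on the polynomials in $s$ of degree less than $\ell$ are equivalent, so each coefficient on the left is $O(r^{-a})$. Thus $F_r^{(n)}(t)=O(r^{-a+an/\ell})$, and it suffices to take $\ell$ large.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:one}}
Here $d=1$, so $M_r(t)=W((1+t)r)$ for real $t$, and $W$ is real-analytic for large $r$. The function
\begin{equation*}
F_r(t)=M_r(t)+\frac{\sigma}{(1+t)^6r^6}
\end{equation*}
is holomorphic and uniformly bounded for $|t|<2\delta$. For real $t$ it is $O(r^{-15/2})$, by Lemma~\ref{lem:low}. Lemma~\ref{lem:interp} with $a=15/2$ and $b=7$ gives
\begin{equation*}
r^n\frac{d^n}{dr^n}\left(W(r)+\frac\sigma{r^6}\right)=F_r^{(n)}(0)=O(r^{-7}),
\end{equation*}
which is \eqref{eq:all}.\qed

\section{Proof of Theorem~\ref{thm:two}}

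In view of Lemma~\ref{lem:low}, only the monotonicity is left. For real $t$, the Hermitian matrix $M_r(t)$ has eigenvalues $O(r^{-6})$, hence norm $O(r^{-6})$. Lemma~\ref{lem:interp} with $a=6$ and $b=6-1/4$ gives $M_r''=O(r^{-6+1/4})$ on $[-\delta,\delta]$. Let $\xi$ be a unit eigenvector of $M_r(0)$ for the eigenvalue $W(r)$, and put $\alpha=\langle\xi,M_r'(0)\xi\rangle$. Since $W((1+t)r)\leq\langle\xi,M_r(t)\xi\rangle$, Taylor's formula yields
\begin{equation}\label{eq:touch}
W((1+t)r)-W(r)\leq\alpha t+Cr^{-6+1/4}t^2\qquad\text{for }t\in[-\delta,\delta].
\end{equation}
For $t=r^{-1/2}$ the left side equals $6\sigma r^{-6}t+O(r^{-7})$, by \eqref{eq:law}. Dividing by $t$, we find
\begin{equation*}
\alpha\geq r^{-6}\big(6\sigma-Cr^{-1/4}\big).
\end{equation*}
We insert this into \eqref{eq:touch}, now with $-r^{-1/2}\leq t<0$, and obtain
\begin{equation*}
W((1+t)r)-W(r)\leq-|t|\,r^{-6}\big(6\sigma-Cr^{-1/4}\big)<0.
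\end{equation*}
So there is $D_1\geq1$ such that $W(s)<W(r)$ whenever $r\geq D_1$ and $r-\sqrt r\leq s<r$. Any two points of $[D_1,\infty)$ are joined by finitely many steps of length at most $1$, hence $W$ is strictly increasing there.\qed

\medskip

We end with a by-product, which is not needed for the two theorems.

\begin{remark}[Monotonicity without irreducibility]\rm
The monotonicity holds under \eqref{eq:neutral} alone, after the following changes in the proof of Lemma~\ref{lem:low}. The sum of $|\phi|^2$ over an orthonormal basis of $G$ is always invariant under the rotations of Step~1, so $\tr PVP=0$. Also $\tr PfRfP>0$, since otherwise $fG\subset G$ and multiplication by the non-constant polynomial $f$ would have an eigenvector. Expanding $I$ two orders further gives, on $G$,
\begin{equation*}
PVP-PVRVP=\sum_{n=3}^6r^{-n}K_n+O(r^{-7}),
\end{equation*}
where the $K_n$ are Hermitian, $K_3,K_4,K_5$ have trace zero, and $K_6$ has negative trace. The first non-zero one, $K_p$, thus has a lowest eigenvalue $-\kappa<0$.

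In Step~2 we now have $(h+V)v=PV\phi-Vw$, with $PV\phi=O(r^{-p})$. This adds $O(r^{-p})$ to \eqref{eq:res} and $\langle\phi,V\phi\rangle+O(r^{-p-3})$ to \eqref{eq:en}. The projection in Step~3 costs $O(r^{-2p}+r^{-15/2})$, so the quotient in \eqref{eq:ray} becomes $r^{-p}\langle\phi,K_p\phi\rangle+O(r^{-p-1})$. Hence the $d$ low eigenvalues are $O(r^{-p})$ and $W(r)=-\kappa r^{-p}+O(r^{-p-1})$. Lemmas~\ref{lem:count} and~\ref{lem:matrix} are unaffected, and the argument of this section applies with $p$ and $\kappa$ in place of $6$ and $\sigma$.
\end{remark}

\end{document}
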